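# Hyperbolic ordinariness of an arbitrary curve with general punctures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study nilpotent ordinary indigenous bundles on an arbitrary hyperbolic curve of type $(g,r)$ in odd characteristic $p$. A curve carrying such a bundle is called hyperbolically ordinary, and it has a $p$-adic uniformization. Mochizuki proved that a general curve is hyperbolically ordinary and asked whether every curve is. We show that the answer is positive Zariski locally, and also after a double cover. For every curve, every odd $p$ and every $n\ge 12(2g+r+2)^3$, the complement of $n$ general points is hyperbolically ordinary, and so is a general double cover with $2n$ branch points. The proof uses a recurrence relation for the Hasse–Witt operator of the bundle at a collision of two marked points, together with its first order correction.

## 1. Introduction

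This paper concerns the curves to which $p$-adic Teichmüller theory applies. Let $k$ be an algebraically closed field of characteristic $p\ge3$. A hyperbolic curve of type $(g,r)$ is a smooth connected projective curve $C$ of genus $g$ with a set $P_0$ of $r$ marked points, or punctures, where $2g-2+r>0$.

Over $\mathbb C$, uniformization gives such a curve a distinguished projective connection, or indigenous bundle. Its analogue in characteristic $p$, which goes back to Ihara [1], is a nilpotent ordinary indigenous bundle. Mochizuki [2] showed that such a bundle determines a canonical lifting of the curve to the Witt vectors $W(k)$ and a canonical representation of its fundamental group in $PGL_2(\mathbb Z_p)$. He called a curve carrying such a bundle *hyperbolically ordinary*. By degeneration he proved that these curves form a dense open subset of the moduli space. Whether every curve is hyperbolically ordinary is one of the basic questions of [3, Introduction, §2.1].

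Degeneration of the curve gives no information about a given curve, and the known results on this question concern small types. The line with four marked points is studied by Bouw and Wewers [4]. Hoshi described the bundles in characteristic three through the Cartier operator. He gave a positive answer there for genus two [5] and for hyperelliptic curves of genus at most five [6], and he treated some further small triples $(g,r,p)$ in [7].

Here the curve, its type and the odd prime are arbitrary. We settle the Zariski local form of the question: every hyperbolic curve becomes hyperbolically ordinary after the removal of sufficiently many general points. The number of points is bounded independently of $p$. We deduce that every projective curve is the quotient of a hyperbolically ordinary projective curve by an involution. The original question, in which no point may be removed, is not settled here. For $p=3$ our result follows quickly from Hoshi's description and a theorem of Raynaud, so the main case is $p\ge5$.

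Section 2 recalls the formulas we need for indigenous bundles. In Section 3 we allow marked points to collide. Section 4 contains the recurrence relation and its first order correction. In Section 5 we construct an initial bundle and state the main result. It is proved in Section 6, and Section 7 concludes.

## 2. Indigenous bundles on a marked curve

The notions of this section are those of [2, Chapters I and II], written in a coordinate.

Let $K$ be the canonical bundle of $C$. We fix a local coordinate $t$ at each point $x$, and write $f_j$ or $f_j(x)$ for the coefficient of $t^j$ in a differential $f$. For a rational section $f$ of $K^{1+pi}$ put
$$c(f)=-\partial_t^{\,p-1}f=\sum_j f_{pj+p-1}\,t^{pj}.\tag{1}$$
This is the $p$-th power of the Cartier operator. It does not depend on $t$, it is linear over $p$-th powers, and it vanishes exactly when $f$ is a derivative.

A projective connection is an operator $\partial_t^2-q$, where $q$ transforms with the Schwarzian derivative:
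$$\tilde q=q\,(dt/d\tilde t)^2-\tfrac12\{t,\tilde t\}.$$
A rational vector field $\xi$ acts on projective connections and on sections $f$ of $K^i$ by
$$\xi\cdot q=\xi q'+2\xi'q-\tfrac12\xi''',\qquad \xi\cdot f=\xi f'+i\,\xi'f.\tag{2}$$
Let $P$ be a reduced divisor with $\deg K(P)>0$. An indigenous bundle on $(C,P)$ is the same as a projective connection which is regular outside $P$ and equals $-\frac14t^{-2}+O(t^{-1})$ at each point of $P$.

The $p$-curvature $\Psi$, the square Hasse invariant $H$ and the determinant $D$ are defined by
$$\nabla=\partial_t-\begin{pmatrix}0&1\\ q&0\end{pmatrix},\qquad \Psi=\nabla^p,\qquad H=\Psi_{12},\qquad D=-\det\Psi .$$
Here $H$ and $D$ are universal differential polynomials in $q$, and they transform as sections of $K^{p-1}$ and $K^{2p}$. In particular they are homogeneous of weights $p-1$ and $2p$ when $q^{(j)}$ has weight $j+2$. For constant $q$ we have $H=-q^{(p-1)/2}$ and $D=q^p$. Hence
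$$D=q^p+(\text{terms of degree less than }p\text{ in }q,q',\dots).\tag{3}$$
The matrix $\Psi$ is traceless and commutes with $\nabla$, which gives
$$D=\tfrac14H'^2-\tfrac12HH''+qH^2,\qquad D'=0.\tag{4}$$

Suppose that $q=u^2+u'$ with $u=-s'/2s$. Conjugation by $\left(\begin{smallmatrix}1&0\\u&1\end{smallmatrix}\right)\mathrm{diag}(s^{-1/2},s^{1/2})$ turns $\nabla$ into $\partial_t-sE_{12}$, whose $p$-th power is $c(s)E_{12}$. Therefore
$$H=c(s)/s,\qquad D=0.\tag{5}$$
The choice $s=t^{p-1}$ gives $q=-\frac14t^{-2}$. By homogeneity and $D'=0$, every indigenous bundle then satisfies
$$H=t^{1-p}(1+O(t)),\qquad D=O(t^{-p})\qquad\text{at the points of }P.\tag{6}$$
Thus $H$ is a section of $K(P)^{p-1}$ with no zero on $P$, and $D$ is the $p$-th power of a section of $K^2(P)$.

The bundle is *nilpotent* if $D=0$. If also $H\ne0$, then (4) and (5) give
$$q=\frac{H''}{2H}-\frac{H'^2}{4H^2},\qquad c(1/H)=1.\tag{7}$$
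Since $q$ is regular outside $P$, the order of every zero of $H$ is congruent to $0$ or $2$ modulo $p$. A nilpotent bundle is *admissible* if $H\neq0$ and all zeros of $H$ are double.

A dot will denote a first order variation. We have $\dot\Psi=(\operatorname{ad}\nabla)^{p-1}(-\dot qE_{21})$ and $\dot D=\operatorname{tr}(\Psi\dot\Psi)$. As $\Psi$ commutes with $\nabla$, it follows that
$$\dot D=c(H\dot q).\tag{8}$$
We call $v\mapsto c(Hv)$, for $v\in H^0(K^2(P))$, the Hasse–Witt operator of $q$, and put
$$N(P,q)=\{v\in H^0(K^2(P)):c(Hv)=0\},\qquad \nu(P,q)=\dim N(P,q).$$
The bundle is *ordinary* if $\nu=0$.

## 3. Indigenous bundles with colliding marked points

Fix a hyperbolic curve $(C,P_0)$ of type $(g,r)$, and set
$$V=H^0(K^2(P_0)),\qquad d=\dim V=3g-3+r.$$
Let $T_n$ be the $n$-th symmetric power of $C\setminus P_0$. For $P_1\in T_n$ we write $P=P_0+P_1$, and we no longer require $P$ to be reduced. Let $\mathcal Q(P)$ be the set of projective connections such that
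$$q+\frac{F'^2}{4F^2}\in F^{-1}\mathcal O\quad\text{for every local equation }F\text{ of }P.\tag{9}$$
The condition does not depend on the choice of $F$ or $t$. For reduced $P$ it defines the indigenous bundles. Since $H^1(K^2(P))=0$, these sets form an affine bundle $\mathcal Q\to T_n$ under the vector bundle with fibres $H^0(K^2(P))$.

The variety $C\times\mathcal Q$ is smooth and reduced divisors are dense in $T_n$. So $H$ is a regular section of $K(P)^{p-1}$ on all of $C\times\mathcal Q$, and $D$ is everywhere the $p$-th power of a section of $K^2(P)$. Locally on $T_n$, write $q=q^0+\sum y_iv_i$ in a frame $v_i$. By (3),
$$D=\sum_i D_i\,v_i^p,\qquad D_i=y_i^p+(\text{terms of lower degree in }y).$$
Hence the zero scheme $\mathcal N\subset\mathcal Q$ of the $D_i$ is finite and flat over $T_n$. This is Mochizuki's argument [2, Chapter II, §2]. By (8), the Jacobian matrix $(\partial D_i/\partial y_j)$ is the Hasse–Witt operator.

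By an *arc* we mean a map from the spectrum of $k[[\tau]]$, or of its normalization in a finite extension of $k((\tau))$. We regard its generic point as a point over an algebraically closed extension of $k$. Everything below may be applied again over such an extension.

At a double point of $P$, condition (9) says only that $q$ has at most a double pole. This leads to the following statement.

**(A)** *Let $q$ be admissible on $(C,P)$, with $P$ reduced. Let $S\subset P_1$, and let $B$ be a finite set disjoint from $P$ and from the zeros of $H$. Then $(P+S+2B,q)$ lies in $\mathcal N$. If an arc in $\mathcal N$ through this point has a reduced generic divisor, then its generic point is admissible.*

To see this, let $2Z$ be the divisor of $H$ as a section of $K(P)^{p-1}$. As a section of $K(P+S+2B)^{p-1}$ it has divisor
$$2Z+(p-1)S+(2p-2)B.$$
At the generic point every zero has order congruent to $0$ or $2$ modulo $p$. A zero which specializes to $Z$ or to $S$ has order less than $p$, so it is double. The zeros which specialize to a given point of $B$ have total order $2p-2$, so each has order $2$, $p$ or $p+2$. The odd orders $p$ and $p+2$ must occur an even number of times, and two of them would exceed $2p-2$. So they do not occur, and (A) follows.

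We also need the tangent vectors to $\mathcal Q$. At a simple marked point $x$ moving with velocity $\dot x$, the variation $\dot q$ has a pole of order at most three, and
$$\dot q_{-3}(x)=-\tfrac12\dot x.\tag{10}$$
Now consider the point $(P+S,q)$. Near $x\in S$ the divisor has equation $F=t^2-\mu_xt-\epsilon_x$, and (9) reads
$$q=-\frac{\epsilon_x+\mu_x^2/4}{F^2}+\frac GF$$
with $G$ regular. At our point $G=-\frac14+G_1t+\cdots$. Differentiation gives
$$\dot q=-\tfrac54\,\dot\epsilon_x\,t^{-4}+\left(G_1\dot\epsilon_x-\tfrac14\dot\mu_x\right)t^{-3}+O(t^{-2}).\tag{11}$$
Since $\dot\mu_x$ is free, the only condition at $x$ is $\dot q=-\frac54\dot\epsilon_xt^{-4}+O(t^{-3})$. An arc with $\dot\epsilon_x\ne0$ for all $x\in S$ has a reduced generic divisor.

## 4. Recurrence relation

In this section $P=P_0+P_1$ is reduced, $q$ is admissible on $(C,P)$, and $S\subset P_1$. We call the pair $(P,q)$ *good* if $N(P,q)\cap V=0$. This means that an element $v$ of $N(P,q)$ is determined by its residues $v_{-1}(x)$, $x\in P_1$. For a good pair we therefore have $\nu\le|P_1|$.

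Let $v\in H^0(K^2(P+S))$. By (1) and (6), at each $x\in S$,
$$c(Hv)=v_{-2}(x)\,t^{-2p}+O(t^{-p}).\tag{12}$$
So the Hasse–Witt operator at $(P+S,q)$ is block triangular. One diagonal block is the operator at $(P,q)$ and the other is the identity. This gives the recurrence relation
$$N(P+S,q)=N(P,q).\tag{13}$$
By (A) and semicontinuity, separating the double points of a good pair produces a good pair with more marked points and no larger $\nu$. To make $\nu$ smaller we need the next order in $\epsilon_x$. The main tool is a reciprocity law.

**(B)** *Let $v\in N(P,q)$, and let $\tilde v\in H^0(K^2(3P))$ satisfy $c(H\tilde v)=0$. Then*
$$\sum_{x\in P}\tilde v_{-3}(x)\,v_{-1}(x)=0.\tag{14}$$

For the proof put $s=1/H$. This section has zeros of order $p-1$ on $P$, double poles on $Z$, and no other zeros or poles. Because $c(s)=1$, any $f$ with $c(f)=0$ has a unique primitive $If$ such that $c(s\,If)=0$. Indeed, if $w_*$ is any primitive of $f$, then
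$$If=w_*-c(sw_*).$$
Uniqueness also holds in $k((t))$, so $If$ can be computed at each point from the termwise primitive. Define
$$w=I(H\tilde v),\qquad \tilde\phi=I(sw).$$
Then $\tilde\phi$ is a rational function, it is regular outside $P\cup Z$, and
$$\tilde v=\tilde\phi''-(s'/s)\,\tilde\phi'.\tag{15}$$
Let $\phi$ be the function attached to $v$ in the same way. We compute the residues of $\tilde\phi\,d\phi$.

At $x\in P$ the order of $H\tilde v$ is at least $-p-2$. Hence $w$ has order at least $-p-1$, the product $sw$ has order at least $-2$, and $\tilde\phi$ has at most a simple pole. Since $-s'/s=t^{-1}+O(1)$, equation (15) gives $\tilde\phi_{-1}=\tilde v_{-3}$. For the same reason $\phi$ is regular at $x$, and then $\phi_1=v_{-1}$. So the residue at $x$ is $\tilde v_{-3}(x)v_{-1}(x)$.

At a point of $Z$ we have $s=s_{-2}t^{-2}+s_0+O(t)$, because $c(s)$ has no pole. The section $H\tilde v$ vanishes to order at least two, so $w=w_0+O(t^3)$. The termwise primitive of $sw$ is
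$$w_0(-s_{-2}t^{-1}+s_0t)+O(t^2).$$
Its product with $s$ has a pole of order at most three and no residue. The correction in $I$ is therefore a regular series in $t^p$. Thus $(\tilde\phi_{-1},\tilde\phi_1)$ is proportional to $(-s_{-2},s_0)$, and so is $(\phi_{-1},\phi_1)$. The residue $\tilde\phi_{-1}\phi_1-\tilde\phi_1\phi_{-1}$ vanishes. Now (14) is the residue theorem.

The first consequence of (B) is that tangent vectors to $\mathcal N$ can be integrated.

**(C)** *If $(P,q)$ is good, then $\mathcal N$ is smooth at $(P+S,q)$, and the numbers $\dot\epsilon_x$, $x\in S$, take arbitrary values on its tangent space.*

First let $S$ be empty. Consider the map which sends a tangent vector of $\mathcal N$ to the velocities $(\dot x)_{x\in P_1}$. Its kernel is $N(P,q)$, of dimension $\nu$. By (8), (10) and (B), its image is orthogonal to the vectors $(v_{-1}(x))_{x\in P_1}$ with $v\in N(P,q)$. These form a space of dimension $\nu$, since the pair is good. So the tangent space has dimension at most $|P_1|$, which means that the differential of $(D_i)$ is surjective.

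For general $S$, the tangent vectors to $\mathcal Q$ with all $\dot\epsilon_x=0$ include, by (11), all the variations $\dot q$ just used. They also include $H^0(K^2(P+S))$. By (12) the differential of $(D_i)$ is already surjective on these vectors. This proves (C).

We can now find the first order correction to (13).

**(D)** *Let $(P,q)$ be good. Suppose that no good pair with between $1$ and $d+1$ additional marked points, over any algebraically closed extension of $k$, has smaller $\nu$. Then for every $v\in N(P,q)$ there is $\theta\in V$ such that*
$$v_{-1}(x)^2=\theta_0(x)\qquad\text{for all }x\in P_1.\tag{16}$$

The linear relations among the functionals $\theta\mapsto\theta_0(x)$ on $V$ are spanned by relations with at most $d+1$ terms. Take such a relation,
$$\sum_{x\in S}e_x\,\theta_0(x)=0\quad\text{for all }\theta\in V,$$
with $|S|\le d+1$ and all $e_x\ne0$. It suffices to show that $\sum e_xv_{-1}(x)^2=0$.

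By Serre duality there is a vector field $\xi$ which is regular outside $S$, vanishes on $P_0$, and equals $-5e_xt^{-1}+O(1)$ at $x\in S$. Put
$$\dot q=\xi\cdot q,\qquad \dot\epsilon_x=16\,e_x .$$
Formula (2) gives $\dot q=-20e_xt^{-4}+O(t^{-3})$ at $x\in S$, as (11) requires. At the other points $\xi$ is regular, and $\dot q$ is the variation induced by moving them along $-\xi$. So we have a tangent vector to $\mathcal Q$ at $(P+S,q)$. The transformation laws of $H$ and $D$ give $\dot H=\xi\cdot H$ and $\dot D=\xi\cdot D=0$. The vector is thus tangent to $\mathcal N$, and by (C) it is tangent to an arc over $k[[\tau]]$.

The generic point of this arc is good, and by hypothesis it has the same $\nu$. The kernel of the Hasse–Witt operator over $k[[\tau]]$ is then a saturated submodule of rank $\nu$. By (13), $v$ extends to an element $v(\tau)$ of this kernel. Differentiation gives
$$c\big((\xi\cdot H)v+H\dot v\big)=0.$$
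On the other hand, $\xi\cdot(Hv)=(\xi Hv)'$ is a derivative. Subtracting, we find
$$c(H\tilde v)=0,\qquad\text{where }\tilde v=\dot v-\xi\cdot v .$$

The differential $\tilde v$ is regular outside $P$ and has at most double poles on $P\setminus S$. Near $x\in S$ write $v(\tau)=\gamma/F$, where $\gamma$ is regular and equals $v_{-1}t+O(t^2)$ at $\tau=0$. Then
$$\dot v=16\,e_xv_{-1}t^{-3}+O(t^{-2}),\qquad \xi\cdot v=15\,e_xv_{-1}t^{-3}+O(t^{-2}).$$
Hence $\tilde v_{-3}(x)=e_xv_{-1}(x)$, and (B) gives $\sum e_xv_{-1}(x)^2=0$. This proves (D).

## 5. Solution for general punctures

To use the recurrence we need an initial condition on the given curve. Put
$$m=2g+r+2.$$

**(E)** *Over an algebraically closed extension of $k$ there is a good pair $(P,q)$ with $2m\le|P_1|\le6m^2$.*

We obtain it by pulling back from the line. On $(\mathbb P^1,\{0,1,\infty\})$ we have $H^0(K^2(0+1+\infty))=0$. So there is a unique indigenous bundle $q_*$, and it is nilpotent. Its square Hasse invariant has only $p-1$ zeros, so $q_*$ is admissible. By (6),
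$$H_*=h(\lambda)\,(d\lambda/\lambda)^{p-1},$$
where $h$ is a rational function with $h(0)=1$.

A line bundle of degree $m\ge2g+2$ on $C$ separates $2$-jets, so its sections with a triple zero have codimension at least two. A general pencil therefore defines a separable map $f:C\to\mathbb P^1$ of degree $m$ with ramification indices at most two. Let $B$ consist of the critical values of $f$ and the points of $f(P_0)$. Then
$$|B|\le 2m+2g-2+r=3m-4.$$
We may assume that $0,\infty\notin B$.

Let $\eta=df/f$. We claim that $v\mapsto c(\eta^{p-1}v)=\eta^pc(v/\eta)$ is injective on $V$. If $v$ is in the kernel, then the form $v/\eta$ has no residues. Since $\eta$ has a simple zero at each ramification point, $v$ vanishes at all ramification points outside $P_0$. Their number is at least $2m+2g-2-r$, which exceeds $\deg K^2(P_0)=4g-4+r$. So $v=0$.

Now replace $f$ by $af$, with $a\in k^*$ general. The pullback of $H_*$ becomes $h(af)\eta^{p-1}$, which specializes to $\eta^{p-1}$ at $a=0$. After this replacement the map $v\mapsto c(f^*H_*\cdot v)$ is injective on $V$, and $B$ avoids the point $1$ and the zeros of $h$.

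Consider the family of divisors on the line
$$B_\tau=[0]+[1]+[\infty]+\sum_{b\in B}\big([b]+[b+\tau]\big).$$
We apply Section 3 to the line. Since $\mathcal N$ is finite and flat, this family lifts to an arc through $(B_0,q_*)$. By (A) its generic point $q_\tau$ is admissible.

Let $P=f^{-1}(B_\tau)$, taken with reduced structure, and let $q=f^*q_\tau$. Then $P\supset P_0$. The map $f$ is ramified only over $B_\tau$, and the form $-\frac14\lambda^{-2}+O(\lambda^{-1})$ is preserved by the substitution $\lambda=t^2$. So $q$ is an admissible indigenous bundle on $(C,P)$. Its square Hasse invariant specializes to $f^*H_*$, hence $(P,q)$ is good. Finally, $P_1$ contains the $2m$ points over $0$ and $\infty$, and $|P_1|\le m(2|B|+3)\le6m^2$. This proves (E).

We now state the main result.

**Theorem.** *Let $(C,P_0)$ be any hyperbolic curve of type $(g,r)$ over an algebraically closed field of characteristic $p\ge3$, and let*
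$$n\ge12\,(2g+r+2)^3.$$

1. *For all $P_1$ in a dense open subset of $T_n$, the curve $(C,P_0+P_1)$ is hyperbolically ordinary.*
2. *A general double cover of $C$ with $2n$ branch points, marked at the preimages of $P_0$, is hyperbolically ordinary.*

The set $P_1$ can be chosen to avoid any given point. So the hyperbolically ordinary open subsets of a curve form a basis of its Zariski topology.

## 6. Proof

We first reduce part 1 to finding a single example. The locus in $\mathcal N$ where $P$ is reduced and $\nu=0$ is open, and by (8) it is étale over $T_n$. Its image is thus open in the irreducible variety $T_n$. It suffices to find one point of this locus over some extension of $k$.

An admissible pair with $\nu=0$ is good. If its $P_1$ is nonempty, then (13), (A) and (C) give an admissible pair with $\nu=0$ and one more marked point. So it is enough to find an admissible pair with $\nu=0$ and $1\le|P_1|\le12m^3$.

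**The case $p\ge5$.** Let $(P,q)$ be good, with $|P_1|\ge2m$ and $\nu>0$. We claim that there is a good pair with smaller $\nu$ and with between $1$ and $d+2$ additional marked points.

Suppose not, and take a nonzero $v\in N(P,q)$. Since the pair is good, $v_{-1}(x)\ne0$ for some $x\in P_1$. By (D) there is $\theta\in V$ satisfying (16).

By (C) there is an arc in $\mathcal N$ through $(P+x,q)$ with $\dot\epsilon_x=1$. Its generic point is good and has one additional marked point. By our supposition it has the same $\nu$, and it also satisfies the hypothesis of (D). Extend $v$ to an element $v(\tau)$ of the kernel, as before. Applying (D) at the generic point, we obtain $\theta(\tau)\in V$, over the extended field, whose values at the moving marked points are the squares of the residues of $v(\tau)$.

Evaluation on $P_1\setminus\{x\}$ is injective on $V$, because $|P_1|-1>4g-4+r$. At these points the residues of $v(\tau)$ specialize to those of $v$. Hence $\theta(\tau)$ has coefficients in $k[[\tau]]$, and $\theta(0)=\theta$.

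The two marked points near $x$ are the roots $t_\pm=\pm\sqrt\tau+O(\tau)$ of $F$. Write $v(\tau)=\gamma/F$ with $\gamma=v_{-1}(x)t+O(t^2)+O(\tau)$. The residues at these points are
$$\frac{\gamma(t_\pm)}{F'(t_\pm)}=\tfrac12\,v_{-1}(x)+O(\sqrt\tau).$$
We square this and let $\tau$ tend to zero. Comparison with (16) gives
$$\tfrac14\,v_{-1}(x)^2=\theta_0(x)=v_{-1}(x)^2.\tag{17}$$
Since $p\ne3$, this forces $v_{-1}(x)=0$. The contradiction proves the claim.

Start from the pair given by (E), for which $\nu\le|P_1|\le6m^2$. After at most $6m^2$ applications of the claim we reach $\nu=0$. At that stage
$$|P_1|\le6m^2(d+3)=6m^2(3g+r)\le12m^3,$$
as required.

**The case $p=3$.** Here we use logarithmic forms, following Hoshi [5]. The Schwarzian derivative vanishes in characteristic three, so projective connections are quadratic differentials, and $H=-q$.

We first choose a line bundle $L$ with $L^2\cong\mathcal O$ such that $K\otimes L$ has no nonzero regular section killed by $c$. We view sections of $K\otimes L$ as anti-invariant forms on the étale double cover defined by $L$. For $g=0$ take $L=\mathcal O$.

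For $g\ge1$ let $\mathcal B$ be the bundle of locally exact forms on the Frobenius twist of $C$. By Raynaud's theorem [8, §4.1], the line bundles $L'$ of degree zero with $H^0(\mathcal B\otimes L')\ne0$ form the support of a divisor algebraically equivalent to $(p-1)\Theta=2\Theta$. The associated line bundle is base point free, and its theta group acts irreducibly on its sections [9, §1]. The sections vanishing at all $2$-torsion points form a proper invariant subspace, which is therefore zero. So some $2$-torsion point lies outside Raynaud's divisor, and it provides $L$.

Let $M$ be a line bundle of degree $m$. Take general sections $a\in H^0(M)$ and $b\in H^0(M\otimes L)$ subject to $a=b$ on $P_0$, where $L$ is trivialized on $P_0$ compatibly with $L^2\cong\mathcal O$. Put
$$u=d\log\frac{a+b}{a-b}=\frac{2(a\,db-b\,da)}{a^2-b^2}.$$
At a point outside $P_0$ the $2$-jets of $a$ and $b$ are arbitrary, because $m-r-3=2g-1$. A multiple zero of the numerator or of the denominator at such a point is a condition of codimension two. At the points of $P_0$ the denominator has simple zeros for general $a$ and $b$. So $u$ has only simple zeros, and it has residues $\pm1$ along a reduced divisor $P\supset P_0$ of degree $2m$.

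Then $q=-u^2$ is an indigenous bundle on $(C,P)$, with $H=u^2$. As $u$ is logarithmic, $u''=-u^3$. Formula (4) gives $D=-u^3(u''+u^3)=0$, so $q$ is admissible.

Let $v\in N(P,q)$. Then $c(v/u)=u^{-3}c(u^2v)=0$. The form $v/u$ has at most simple poles and no residues, so it is a regular section of $K\otimes L$. By the choice of $L$ it vanishes. Thus $\nu=0$, with $|P_1|=2m-r$. This completes the proof of part 1.

**Double covers.** We use two facts from [2, Chapter II, §3]. The hyperbolically ordinary locus is open in the moduli stack of pointed stable curves. A pointed stable curve is hyperbolically ordinary if the normalizations of its components, marked also at the preimages of the nodes, are hyperbolically ordinary.

Choose $P_1$ as in part 1, and let $F$ be the canonical section of $\mathcal O(P_1)$. The curve $y^2=F^2$ consists of two copies of $C$ meeting transversally over $P_1$. Marked at the two copies of $P_0$, it is stable and hyperbolically ordinary.

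The double covers $y^2=G$, with $G\in H^0(M^2)$ and $\deg M=n$, are parametrized by a vector bundle over $\operatorname{Pic}^n(C)$. This family is irreducible, it contains the curve above, and its general member is smooth. Openness now gives part 2. ∎

## 7. Conclusion

We have shown that hyperbolic ordinariness imposes no condition on the function field of a curve in odd characteristic. The stack of nilpotent ordinary indigenous bundles of type $(g,r+n)$ maps onto $\mathcal M_{g,r}$ as soon as $n\ge12(2g+r+2)^3$. By [2], every projective curve over $k$ therefore has a lifting to $W(k)$ which is the compactification of a canonical curve in Mochizuki's sense.

The separate treatment of $p=3$ is necessary. In that characteristic the kernel $N(P,q)$ is the space of regular exact sections of $K\otimes L$, and moving or adding punctures does not change it. This is why (17) gives no information there. For $p\ge5$ no such obstruction survives, since the proof deforms any good pair with enough marked points into an ordinary one.

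The cubic bound is surely not optimal. It comes from marking whole fibres of the map $f$ in (E), and from spending up to $d+2$ points on each step of the descent. For $p=3$ the proof needs only $4g+r+4$ points, and it would be interesting to have a linear bound for all $p$. The case $n=0$ is Mochizuki's original question. There the curve carries only finitely many nilpotent bundles and none of them can be deformed by moving points, so a different method is needed.

## References

[1] Y. Ihara, *Schwarzian equations*, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 21 (1974).

[2] S. Mochizuki, *A theory of ordinary $p$-adic curves*, Publ. Res. Inst. Math. Sci. 32 (1996).

[3] S. Mochizuki, *Foundations of $p$-adic Teichmüller theory*, AMS/IP Studies in Advanced Mathematics 11, 1999.

[4] I. I. Bouw and S. Wewers, *Indigenous bundles with nilpotent $p$-curvature*, Int. Math. Res. Not. (2006), arXiv:math/0505275.

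[5] Y. Hoshi, *Nilpotent admissible indigenous bundles via Cartier operators in characteristic three*, Kodai Math. J. 38 (2015).

[6] Y. Hoshi, *Hyperbolic ordinariness of hyperelliptic curves of lower genus in characteristic three*, Kyushu J. Math. 73 (2019).

[7] Y. Hoshi, *On the supersingular divisors of nilpotent admissible indigenous bundles*, Kodai Math. J. 42 (2019).

[8] M. Raynaud, *Sections des fibrés vectoriels sur une courbe*, Bull. Soc. Math. France 110 (1982).

[9] D. Mumford, *On the equations defining abelian varieties I*, Invent. Math. 1 (1966).
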